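\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathcal{C}}

\title[Sharp logarithmic HLS inequalities on quaternionic spheres]{Sharp Logarithmic Hardy--Littlewood--Sobolev Inequalities for Centered Densities on Quaternionic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $n\geq 7$, the inequality
\begin{equation*}
\int_{\Sp^{4n+3}}\rho\log\rho\,d\sigma\geq(4n+6)\iint\log\frac{1}{|1-\langle\xi,\eta\rangle|}\,(\rho(\xi)-1)(\rho(\eta)-1)\,d\sigma(\xi)d\sigma(\eta)
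\end{equation*}
holds for all probability densities $\rho$ on the unit sphere of $\HH^{n+1}$ with vanishing center of mass. The constant is optimal, and it is twice the best constant for unconstrained densities. The proof combines a bound on second moments with the instability of non-constant densities of low free energy. This settles the quaternionic form of the Chang--Yang problem for $n\geq7$. For $n\leq 6$ we obtain the inequality only up to an explicit additive constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The sharp logarithmic HLS inequality}

Let $n\geq1$ and let $\Sp=\Sp^{4n+3}$ be the unit sphere of $\HH^{n+1}=\R^d$, with normalized surface measure $\sigma$. We write
\begin{equation*}
d=4n+4,\qquad Q=4n+6,\qquad \langle\xi,\eta\rangle=\sum_j\bar\xi_j\eta_j,\qquad L(\xi,\eta)=\log\frac1{|1-\langle\xi,\eta\rangle|}.
\end{equation*}
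By a \emph{density} we mean a function $\rho\geq0$ with $\int\rho\,d\sigma=1$ and finite entropy $H(\rho)=\int\rho\log\rho\,d\sigma$. For $\beta>0$, we study the free energy
\begin{equation*}
J_\beta(\rho):=H(\rho)-\frac{\beta Q}{2}I(\rho),\qquad I(\rho):=\iint L(\xi,\eta)(\rho(\xi)-1)(\rho(\eta)-1)\,d\sigma d\sigma,
\end{equation*}
on the set of centered densities
\begin{equation*}
\C=\Big\{\rho\ :\ \int_{\Sp}\xi\rho\,d\sigma=0\Big\}.
\end{equation*}

The same functional makes sense on the round sphere and on the CR sphere, with $Q$ the homogeneous dimension. In those settings, $J_1\geq0$ is the sharp logarithmic Hardy--Littlewood--Sobolev (HLS) inequality. It is due to Carlen--Loss \cite{CL} and Beckner \cite{Beckner} in the real case, and to Branson--Fontana--Morpurgo \cite{BFM} in the complex case. Its dual is the Beckner--Onofri inequality.

Aubin \cite{Aubin} found that, on the dual side, a vanishing center of mass gains almost a factor of two at the price of an additive constant. The Chang--Yang conjecture \cite{CY87,CY95} asserts that the full factor is gained with no additive constant. On $\Sp^2$ it was proved by Gui--Wei \cite{GW} under axial symmetry and by Gui--Moradifam \cite{GM} in general. On $\Sp^N$ it was proved by Gui--Li--Wei--Ye, first under axial symmetry \cite{GLWY1} and then in general \cite{GLWY2}. The CR case is due to Chen--Lu \cite{ChenLu}. Constrained inequalities on the entropy side are studied in \cite{GKSV}. For the corresponding Sobolev inequalities, see Wei--Yan--Ye \cite{WYY} and Wei--Yan \cite{WY}.

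The quaternionic spheres are the remaining infinite family of boundaries of rank one symmetric spaces. For them the question reads as follows.

\begin{problem}[Quaternionic Chang--Yang problem]\label{prob}
Is $\inf_{\rho\in\C}J_2(\rho)=0$?
\end{problem}

Much less is known here. Christ--Liu--Zhang \cite{CLZ} proved the sharp HLS inequality for exponents $\lambda\geq4$. The logarithmic inequality corresponds to $\lambda\to0$, so even $J_1\geq0$ lies outside their range. Under moment constraints, Ren--Yang \cite{RY} proved Sobolev inequalities with an $\varepsilon$ in the leading constant. One new difficulty is that $I$ changes sign (Remark \ref{indefinite}). Thus $J_\beta$ is not dual to a Beckner--Onofri functional, and the arguments above cannot be carried over directly.

Our main result answers Problem \ref{prob} in all but six dimensions.

\begin{theorem}\label{main}
Let $n\geq7$. Then
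\begin{equation*}
H(\rho)\geq Q\,I(\rho)\qquad\text{for all }\rho\in\C,
\end{equation*}
and equality holds only for $\rho=1$.
\end{theorem}

On the way we prove two inequalities that are valid for every $n$. For $a\in\HH^{n+1}$ with $|a|<1$, let
\begin{equation*}
P_a(\xi)=\frac{(1-|a|^2)^{Q/2}}{|1-\langle a,\xi\rangle|^{Q}}
\end{equation*}
be the Poisson kernel.

\begin{theorem}\label{alln}
Let $n\geq1$.
\begin{enumerate}
\item[(a)] $J_1(\rho)\geq0$ for every density $\rho$, with equality exactly for $\rho=P_a$.
\item[(b)] $J_2(\rho)\geq-\frac85$ for every $\rho\in\C$.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not know whether $\frac85$ can be replaced by $0$ when $1\leq n\leq6$, and we do not treat the octonionic sphere. The assumption $n\geq 7$ is used only in the numerical estimates of Section \ref{highdim} and Appendix \ref{tech}.
\end{remark}

Theorem \ref{main} gives the best stability constant for the inequality $J_1\geq0$ in relative entropy.

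\begin{corollary}\label{stab}
Let $n\geq7$. Every density $\rho$ satisfies
\begin{equation*}
J_1(\rho)\geq\frac12\inf_{|a|<1}\int_{\Sp}\rho\log\frac{\rho}{P_a}\,d\sigma .
\end{equation*}
\end{corollary}

\begin{proposition}\label{optimal}
Let $n\geq1$. If $\beta>2$, then $\inf_{\C}J_\beta=-\infty$. Moreover, the inequality of Corollary \ref{stab} fails for every constant larger than $\frac12$.
\end{proposition}

The proof of Proposition \ref{optimal} is given in Appendix \ref{appopt}. The main step towards the other results is the following statement.

\begin{theorem}\label{instability}
Assume that either \textup{(i)} $n\geq1$ and $\beta=1$, or \textup{(ii)} $n\geq7$ and $1\leq\beta\leq2$. If $\rho\in\C$ is non-constant and $J_\beta(\rho)\leq0$, then $\rho$ does not minimize $J_\beta$ on $\C$.
\end{theorem}

Testing a centered optimizer with the coordinate functions is the method of Frank--Lieb \cite{FL}. The technique of first bounding the second moments, and then deducing instability from a corrected conformal variation, is due to Gui--Li--Wei--Ye \cite{GLWY1}. We use the matrix form of this correction from \cite{WY}. The averaging over half-spaces in Section \ref{moments} is an entropy version of an argument in \cite{WYY,WY}. The new point is the treatment of the indefinite kernel. We split the kernel that appears in the second variation into a positive definite part and a pointwise nonnegative remainder of small mean, and we absorb the remainder into the entropy (Lemmas \ref{nonneg} and \ref{kernel}).

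\subsection{Outline of the paper}

Section \ref{prelim} collects facts about zonal kernels, conformal maps and entropy. In Section \ref{moments} we estimate the second moments of a centered density and obtain minimizers for $\beta<2$. Theorems \ref{instability} and \ref{alln} are proved in Section \ref{sec:inst}, and Theorem \ref{main} and Corollary \ref{stab} in Section \ref{sec:main}. Appendix \ref{appopt} shows that the constants are optimal, and Appendix \ref{tech} contains an elementary numerical lemma.

\section{Preliminaries}\label{prelim}

For a density $\rho$ we write $d\mu=\rho\,d\sigma$. For $\xi,\eta\in\Sp$ we write
\begin{equation*}
w=\langle\xi,\eta\rangle,\qquad x=\re w=\xi\cdot\eta,\qquad y=|\operatorname{Im}w|.
\end{equation*}

\subsection{Zonal kernels}

Let $k$ be a function of $x$ and $y$. Its mean $\bar k=\int k(\xi,\eta)\,d\sigma(\eta)$ does not depend on $\xi$. Hence
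\begin{equation*}
[k]:=\iint k\,(\rho(\xi)-1)(\rho(\eta)-1)\,d\sigma d\sigma=\iint k\,d\mu d\mu-\bar k .
\end{equation*}
In particular $I(\rho)=[L]$. Note that $L\geq-\log2$ and $e^L\in L^1(\sigma\otimes\sigma)$, so that $L\in L^1(\mu\otimes\mu)$ by Young's inequality.

Let $\Pi_\xi$ be the real orthogonal projection onto the line $\xi\HH$. The kernels $x$ and $|w|^2=\frac14\tr(\Pi_\xi\Pi_\eta)$ are positive definite. By Schur's theorem, so are all their products.

\begin{lemma}\label{means}
We have $\overline{x^2}=\frac1d$, $\overline{x^4}=\frac3{dQ}$, $\overline{y^2}=\frac3d$, and
\begin{equation*}
\bar L=-\frac1d,\qquad \overline{xL}=\frac1Q .
\end{equation*}
\end{lemma}

\begin{proof}
The first three values are standard, and so are $\overline{|w|^2}=\frac4d$ and $\overline{|w|^4}=\frac{24}{dQ}$. Write $x=|w|\cos\vartheta$. The angle $\vartheta$ is independent of $|w|$ and has density $\frac2\pi\sin^2\vartheta$ on $[0,\pi]$. For $k\geq1$, the mean of $\cos k\vartheta$ is therefore $-\frac12$ if $k=2$, and $0$ otherwise. Since $L=\sum_{k\geq1}k^{-1}|w|^k\cos k\vartheta$, averaging over $\vartheta$ turns $L$ into $-\frac14|w|^2$, and $xL$ into $\frac14|w|^2-\frac1{12}|w|^4$. The lemma follows.
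\end{proof}

\begin{remark}\label{indefinite}
If $\rho(\xi q)=\rho(\xi)$ for all unit quaternions $q$, the same computation gives $I(\rho)=-\frac14[|w|^2]$. This is negative in general.
\end{remark}

For $\rho\in\C$ we introduce the symmetric $d\times d$ matrices
\begin{equation*}
M=\int\xi\xi^T d\mu,\qquad N=\int\Pi_\xi\,d\mu,\qquad B=\mathrm{Id}+N-2M,\qquad M^\circ=M-\frac1d\,\mathrm{Id},
\end{equation*}
and we denote by $m$ the largest eigenvalue of $M$. Then $M>0$, $m<1$, $\tr M=1$ and $\tr B=Q$. Since $N\geq M$, we have $B\geq(1-m)\mathrm{Id}$. With $|\cdot|$ the Frobenius norm, $[x]=0$ and $[x^2]=|M^\circ|^2$.

\begin{lemma}\label{matrix}
For $\rho\in\C$,
\begin{equation*}
\Lambda:=Q\tr(MB^{-1}M)-1\quad\text{satisfies}\quad 0\leq\Lambda\leq\frac{(d+4)^2}{Q(1-m)}|M^\circ|^2 .
\end{equation*}
\end{lemma}

\begin{proof}
Put $Y=QM-B$. Expanding the product gives $\tr(YB^{-1}Y)=Q\Lambda$. Let $\mathcal P$ be the map on symmetric matrices that averages the conjugations by right multiplication with $1,i,j,k$. It is an orthogonal projection, and $N=4\mathcal PM$. Hence $Y=(d+4)M^\circ-4\mathcal PM^\circ$ and $|Y|\leq(d+4)|M^\circ|$. It remains to use $B\geq(1-m)\mathrm{Id}$.
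\end{proof}

\subsection{Conformal maps}

For $f\in\R^d$, let $\Phi_f$ be the time-one flow of the tangent vector field
\begin{equation*}
X_f(\xi)=f-\xi\langle f,\xi\rangle .
\end{equation*}
One has $\operatorname{div}X_f=-Q\,f\cdot\xi$. Since $e\cdot X_f=e\cdot f-\re(\langle e,\xi\rangle\langle f,\xi\rangle)$, we also have
\begin{equation}\label{XB}
\int X_f\,d\mu=Bf .
\end{equation}
When $X_f$ acts on both variables, the derivative of $w$ is
\begin{equation*}
(1-w)\langle f,\eta\rangle+\langle\xi,f\rangle(1-w),
\end{equation*}
so the derivative of $L$ is $f\cdot(\xi+\eta)$. Integrating along the flow, we find for $g=\Phi_f$, with Jacobian $j_g$, that
\begin{equation}\label{Lcov}
L(g\xi,g\eta)=L(\xi,\eta)-\frac1Q\big(\log j_g(\xi)+\log j_g(\eta)\big).
\end{equation}
The maps $\Phi_f$ and $Sp(n+1)Sp(1)$ generate the conformal action of $Sp(n+1,1)$ on $\Sp$. Thus \eqref{Lcov} holds for every $g$ in this group. The Jacobians $j_g$ are exactly the Poisson kernels $P_a$; see \cite{CLZ}. Denoting by $g_*\rho$ the density of $g_*\mu$, we obtain
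\begin{equation}\label{cov}
H(g_*\rho)=\int\rho\log\frac{\rho}{j_g}\,d\sigma,\qquad J_\beta(g_*\rho)=J_\beta(\rho)+(\beta-1)\int\log j_g\,d\mu .
\end{equation}

\begin{lemma}\label{center}
For every density $\rho$ there is a conformal map $g$ with $g_*\rho\in\C$.
\end{lemma}

\begin{proof}
We have $2|1-\langle a,\xi\rangle|\geq|1-\langle a/|a|,\xi\rangle|$, and $\int L(\eta,\cdot)\,d\mu$ is bounded in $\eta$ by Young's inequality. Hence $\int\log P_a\,d\mu\to-\infty$ as $|a|\to1$. Let this integral be maximal at $P_a=j_g$. By the chain rule, $\int\log j_{\Phi_f}\,d(g_*\mu)\leq0$ for all $f$. Differentiating at $f=0$ shows that $g_*\rho\in\C$.
\end{proof}

\subsection{Entropy inequalities}

We use the quaternionic HLS inequality, with an arbitrary finite constant and for the single exponent $\lambda=6$ (see \cite{FS,CLZ}):
\begin{equation*}
\iint\frac{F(\xi)F(\eta)}{|1-w|^{3}}\,d\sigma d\sigma\leq C\|F\|_{Q/(Q-3)}^2 .
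\end{equation*}
Take $F=\rho^{1-3/Q}$. Jensen's inequality for $\mu\otimes\mu$ gives $3\iint L\,d\mu d\mu-\frac6QH(\rho)\leq\log C$. Hence there is $\delta\geq0$ such that
\begin{equation}\label{rough}
\frac Q2I(\rho)\leq H(\rho)+\delta\qquad\text{for every density }\rho .
\end{equation}

Next, define
\begin{equation*}
E(u)=\frac{u-1-\log u}2,\qquad \phi(u)=\frac{E(u)}{(u-1)^2}=\int_0^1\frac{(1-t)\,dt}{2(1+t(u-1))^2}.
\end{equation*}
The function $\phi$ is decreasing on $(0,\infty)$.

\begin{lemma}\label{gauss}
For $\rho\in\C$, we have $H(\rho)\geq E(dm)$ and $H(\rho)\geq d^2\phi(dm)|M^\circ|^2$.
\end{lemma}

\begin{proof}
The function $(\det M)^{-1/2}(\xi^TM^{-1}\xi)^{-d/2}$ is a probability density on $\Sp$, and the entropy of $\rho$ relative to it is nonnegative. By Jensen's inequality,
\begin{equation*}
H(\rho)\geq-\frac12\log\det M-\frac d2\log\int\xi^TM^{-1}\xi\,d\mu=\sum_{i=1}^dE(dm_i),
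\end{equation*}
where $m_i$ are the eigenvalues of $M$. Both claims follow, because $E\geq0$ and $\phi(dm_i)\geq\phi(dm)$.
\end{proof}

Let $h(t)=t\log t-t+1\geq0$, so that $H(\rho)=\int h(\rho)\,d\sigma$.

\begin{lemma}\label{nonneg}
If $F=F(x,y)$ is bounded and nonnegative, then
\begin{equation*}
[F]\geq-\bar F\min\{1,2H(\rho)\}.
\end{equation*}
\end{lemma}

\begin{proof}
The bound $[F]\geq-\bar F$ is clear. For $s\geq0$ and $0\leq t\leq1$, Young's inequality and a comparison of power series give
\begin{equation*}
st\leq h(1+s)+e^t-1-t\leq h(1+s)+h(1-t).
\end{equation*}
Consequently $(\rho(\xi)-1)(\rho(\eta)-1)\geq-h(\rho(\xi))-h(\rho(\eta))$ for all $\xi,\eta$. Multiplying by $F$ and integrating gives the other bound.
\end{proof}

\section{An estimate of the second moments}\label{moments}

In this section we apply \eqref{rough} to pieces of $\rho$ carried by half-spaces. Put
\begin{equation*}
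\tau=\frac12-\frac1\pi=0.1816\ldots
\end{equation*}

\begin{proposition}\label{local}
Let $n\geq1$, and let $\delta\geq0$ be any constant for which \eqref{rough} holds. Then every $\rho\in\C$ satisfies
\begin{equation*}
Q\,I(\rho)\leq\big(1-2\tau(1-m)\big)H(\rho)-\Big(\frac Q9-2\tau\Big)\tr M^2+\frac2e+\frac Qd\Big(1-\frac1\pi\Big)+\delta .
\end{equation*}
In particular, $Q\,I(\rho)\leq H(\rho)+\frac85+\delta$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Localization.}
Let $z$ be a standard Gaussian vector in $\R^d$. Set $\varphi(\xi)=\sqrt2\,(z\cdot\xi)_+$ and $b=\int\varphi\,d\mu$, which is positive almost surely. Apply \eqref{rough} to $\varphi\rho/b$ and multiply by $b^2$. With $L^\circ=L+\frac1d$, this gives
\begin{equation}\label{piece}
\frac Q2\iint\varphi(\xi)\varphi(\eta)L^\circ\,d\mu d\mu\leq b\int\varphi\rho\log\rho\,d\sigma+b\int\varphi\log\frac\varphi b\,d\mu+\delta b^2 .
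\end{equation}
By Jensen's inequality, the middle term on the right is at most
\begin{equation*}
b^2\log\Big(b^{-2}\int\varphi^2d\mu\Big)\leq\frac1e\int\varphi^2d\mu .
\end{equation*}
The expectation of $\varphi(\xi)\varphi(\eta)$ is
\begin{equation*}
G(x)=\frac{\sqrt{1-x^2}+x(\pi-\arccos x)}\pi=\frac1\pi+\frac x2+\sum_{k\geq2,\ k\text{ even}}g_kx^k .
\end{equation*}
From $G''=(\pi\sqrt{1-x^2})^{-1}$ and $G(1)=G'(1)=1$ we read off
\begin{equation}\label{gk}
g_k\geq0,\qquad\sum g_k=\tau,\qquad\sum kg_k=\frac12 .
\end{equation}
Let $s(\xi)=\int G\,d\mu(\eta)$. Since $\rho$ is centered,
\begin{equation*}
\frac1\pi\leq s(\xi)\leq\frac1\pi+\tau\,\xi^TM\xi\leq\frac12-\tau(1-m).
\end{equation*}
Therefore
\begin{equation*}
\int s\rho\log\rho\,d\sigma=\int s\,h(\rho)\,d\sigma+\int s\,d\mu-\int s\,d\sigma\leq\Big(\frac12-\tau(1-m)\Big)H(\rho)+\tau\tr M^2 .
\end{equation*}
Taking the expectation of \eqref{piece}, we arrive at
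\begin{equation}\label{near}
Q\iint GL^\circ\,d\mu d\mu\leq\big(1-2\tau(1-m)\big)H(\rho)+2\tau\tr M^2+\frac2e+\delta .
\end{equation}

\textbf{Step 2: The remaining kernel.}
Put $c_j=\iint x^j\,d\mu d\mu$. Then $c_1=0$, and $0\leq c_j\leq c_2=\tr M^2$ for $j\geq2$. We have the absolutely convergent expansions
\begin{align}
(1-x)\log(1-x)&=-x+\sum_{j\geq2}\frac{x^j}{j(j-1)},\label{series}\\
(1-x^k)\log(1-x)&=-\sum_{j\leq k}\frac{x^j}j+\sum_{j>k}\Big(\frac1{j-k}-\frac1j\Big)x^j .\notag
\end{align}
Their integrals with respect to $\mu\otimes\mu$ are at least $\frac12c_2$ and $-(\frac12+\frac{k-2}3)c_2$, respectively. Now
\begin{equation*}
1-G=\frac{1-x}2+\sum g_k(1-x^k)\geq0\qquad\text{and}\qquad L\leq-\log(1-x).
\end{equation*}
Using \eqref{gk}, we conclude that
\begin{equation*}
\iint(1-G)L\,d\mu d\mu\leq-\Big(\frac1{12}+\frac\tau6\Big)c_2\leq-\frac19\tr M^2 .
\end{equation*}
Moreover $\iint(1-G)\,d\mu d\mu\leq1-\frac1\pi$. Since $I(\rho)=\iint L^\circ d\mu d\mu$, these two bounds and \eqref{near} prove the first assertion. The second follows from $Q\geq10$ and $\frac Qd\leq\frac54$.
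\end{proof}

\begin{proposition}\label{exist}
Let $n\geq1$ and $1\leq\beta<2$. Then $J_\beta$ attains its infimum on $\C$.
\end{proposition}

\begin{proof}
Proposition \ref{local} gives $J_\beta\geq(1-\frac\beta2)H-C$ on $\C$. A minimizing sequence $\rho_i$ thus has bounded entropy and is uniformly integrable. Along a subsequence it converges weakly in $L^1$ to some $\rho\in\C$, and $H(\rho)\leq\liminf H(\rho_i)$.

It remains to see that $I(\rho_i)\to I(\rho)$. The kernel $\min\{L,t\}$ is continuous for each $t>0$, so we only need to control the tails. By Young's inequality, $\rho_i(\eta)L\leq\rho_i(\eta)\log_+\rho_i(\eta)+e^L$ where $L>0$. Hence
\begin{equation*}
\iint_{L>t}L\,d\mu_id\mu_i\leq\sup_\eta\mu_i\{L(\cdot,\eta)>t\}\int\rho_i\log_+\rho_i\,d\sigma+\iint_{L>t}e^L\,d\sigma d\sigma .
\end{equation*}
The right-hand side tends to $0$ as $t\to\infty$, uniformly in $i$.
\end{proof}

\section{Instability of non-constant densities}\label{sec:inst}

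\subsection{The second variation}

Only a finite-dimensional family of variations is needed. In particular, no regularity of the minimizer is required.

\begin{lemma}\label{second}
Let $\beta\geq1$, and let $\rho$ minimize $J_\beta$ on $\C$. Then
\begin{equation*}
\beta Q\,[xL]\leq(\beta-1)\Lambda .
\end{equation*}
\end{lemma}

\begin{proof}
For small $v,f\in\R^d$, the function $\rho_v=(1+v\cdot\xi)\rho$ is a density, and we consider $(\Phi_f)_*\rho_v$. Its center of mass is smooth in $(v,f)$. By \eqref{XB} it equals $Mv+Bf+O(|v|^2+|f|^2)$. As $B$ is invertible, there is a smooth function
\begin{equation*}
f(v)=-B^{-1}Mv+O(|v|^2)
\end{equation*}
such that $(\Phi_{f(v)})_*\rho_v\in\C$.

We expand the free energy of this density. First, for some $\ell\in\R^d$,
\begin{equation*}
J_\beta(\rho_v)=J_\beta(\rho)+\ell\cdot v+\frac12v^TMv-\frac{\beta Q}2\iint L\,(v\cdot\xi)(v\cdot\eta)\,d\mu d\mu+O(|v|^3).
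\end{equation*}
Next, $\log j_{\Phi_f}=-Qf\cdot\xi-\frac Q2f\cdot X_f+O(|f|^3)$. Since $\rho$ is centered, for $f=f(v)$ we get
\begin{align*}
\int\rho_v\log j_{\Phi_f}\,d\sigma&=-Q\,f^TMv-\frac Q2f^TBf+O(|v|^3)\\
&=\frac Q2v^TMB^{-1}Mv+O(|v|^3).
\end{align*}
By \eqref{cov} and minimality, $\ell=0$ and
\begin{equation*}
v^TMv+(\beta-1)Q\,v^TMB^{-1}Mv\geq\beta Q\iint L\,(v\cdot\xi)(v\cdot\eta)\,d\mu d\mu
\end{equation*}
for all $v$. Summing over an orthonormal basis and using $\overline{xL}=\frac1Q$ gives
\begin{equation*}
1+(\beta-1)(1+\Lambda)\geq\beta+\beta Q\,[xL].\qedhere
\end{equation*}
\end{proof}

\subsection{A lower bound for the kernel}

We write $xL=L+K$, where
\begin{equation*}
K=(1-x)\log|1-w|
\end{equation*}
is continuous. Set
\begin{equation*}
c=\frac{1-\log2}2=0.1534\ldots,\qquad\gamma=0.461-\frac{1.32}d\in\Big(0,\frac12\Big).
\end{equation*}

\begin{lemma}\label{kernel}
For $n\geq1$ and $\rho\in\C$,
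\begin{equation*}
Q\,[K]\geq cQ|M^\circ|^2-\gamma\min\{1,2H(\rho)\}.
\end{equation*}
\end{lemma}

\begin{proof}
We have
\begin{equation*}
K=(1-x)\log(1-x)+\frac{1-x}2\log\Big(1+\frac{y^2}{(1-x)^2}\Big).
\end{equation*}
For fixed $x\in(-1,1)$, the last term is a concave function of $y^2\in[0,1-x^2]$, so it lies above its chord. This chord is $y^2\psi(x)$, where
\begin{equation*}
\psi(x)=\frac1{2(1+x)}\log\frac2{1-x}=\frac14\sum_{j\geq0}\frac1{j+1}\Big(\frac{1+x}2\Big)^j .
\end{equation*}
The series shows that $\psi$ is convex on $(-1,1)$. Hence $\psi(x)\geq\psi(0)+\psi'(0)x=\frac12-c+cx$, and the kernel
\begin{equation*}
F:=K-(1-x)\log(1-x)-y^2\Big(\frac12-c+cx\Big)
\end{equation*}
is nonnegative. By \eqref{series} and $y^2=|w|^2-x^2$,
\begin{equation*}
K-F=-x+cx^2+\Big(\frac12-c\Big)|w|^2+\Big(\frac16-c\Big)x^3+cx|w|^2+\sum_{j\geq4}\frac{x^j}{j(j-1)} .
\end{equation*}
As $c<\frac16$, every term after the first is positive definite. Since $[x]=0$, we obtain
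\begin{equation*}
[K]\geq c|M^\circ|^2+[F].
\end{equation*}

In view of Lemma \ref{nonneg}, it remains to check that $Q\bar F\leq\gamma$. By Lemma \ref{means}, $\bar K=\frac1Q+\frac1d$. By \eqref{series}, the mean of $(1-x)\log(1-x)$ is at least $\frac1{2d}+\frac1{4dQ}$. The mean of $xy^2$ vanishes. Therefore
\begin{equation*}
Q\bar F\leq1-\frac{3\log2-1}2\Big(1+\frac2d\Big)-\frac1{4d}\leq0.461-\frac{1.32}d .\qedhere
\end{equation*}
\end{proof}

Now let $\rho$ minimize $J_\beta$ on $\C$. Then $J_\beta(\rho)\leq J_\beta(1)=0$, that is, $\beta Q[L]\geq2H(\rho)$. Lemmas \ref{second} and \ref{kernel} give
\begin{equation}\label{key}
\frac2\beta H(\rho)+cQ|M^\circ|^2-\gamma\min\{1,2H(\rho)\}\leq\frac{\beta-1}\beta\Lambda .
\end{equation}

\subsection{The case $\beta=1$}

\begin{proof}[Proof of Theorem \ref{instability}\textup{(i)}]
If $\rho$ is a minimizer, then \eqref{key} yields $2(1-\gamma)H(\rho)\leq0$. Hence $\rho=1$.
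\end{proof}

\begin{proof}[Proof of Theorem \ref{alln}]
By Proposition \ref{exist} and Theorem \ref{instability}(i), the constant $1$ is the unique minimizer of $J_1$ on $\C$. By \eqref{cov}, $J_1$ is conformally invariant, and $g_*\rho=1$ means that $\rho=j_g$. Part (a) now follows from Lemma \ref{center}. Consequently \eqref{rough} holds with $\delta=0$, and Proposition \ref{local} gives part (b).
\end{proof}

\subsection{The case $n\geq7$}\label{highdim}

\begin{proof}[Proof of Theorem \ref{instability}\textup{(ii)}]
Here $d\geq32$ and $Q\geq34$. Suppose that $\rho\neq1$ minimizes $J_\beta$ on $\C$, and write $H=H(\rho)>0$. Since $J_\beta(\rho)\leq0$ and $\beta\leq2$, we have $H\leq Q\,I(\rho)$.

\textbf{Step 1: $m<\frac25$.}
By Theorem \ref{alln}(a), we may take $\delta=0$ in Proposition \ref{local}. As $\tr M^2\geq m^2$, this gives
\begin{equation}\label{apriori}
2\tau(1-m)H+\Big(\frac{34}9-2\tau\Big)m^2\leq\frac2e+\frac{17}{16}\Big(1-\frac1\pi\Big)<1.47 .
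\end{equation}
If $m\geq\frac25$, then $H\geq E(12.8)>4.6$ by Lemma \ref{gauss}. The left-hand side of \eqref{apriori} is then at least $1.66(1-m)+3.4m^2$. This function increases on $[\frac25,1]$ and equals $1.54$ at $\frac25$, a contradiction.

\textbf{Step 2: Conclusion.}
Put $u=dm\in[1,\frac{2d}5]$ and
\begin{equation*}
\Gamma=\frac{(d+4)^2}{2Q(1-u/d)}-cQ>0,\qquad\kappa=\frac\Gamma{d^2\phi(u)} .
\end{equation*}
We have $\frac2\beta\geq1$ and $\frac{\beta-1}\beta\leq\frac12$. So \eqref{key} and Lemmas \ref{matrix} and \ref{gauss} imply
\begin{equation}\label{final}
H-\gamma\min\{1,2H\}\leq\Gamma|M^\circ|^2\leq\kappa H .
\end{equation}
If $u\leq\frac{10}3$, then $\kappa<1-2\gamma$ by Lemma \ref{numerics}(a), which contradicts \eqref{final}. If $u\geq\frac{10}3$, then Lemma \ref{numerics}(b) gives $(1-\kappa)E(u)>\gamma$. In particular $\kappa<1$, and $(1-\kappa)H>\gamma$ by Lemma \ref{gauss}. This again contradicts \eqref{final}.
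\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Let $1\leq\beta<2$. By Proposition \ref{exist}, $J_\beta$ has a minimizer on $\C$, and its value is at most $J_\beta(1)=0$. By Theorem \ref{instability}, this minimizer is constant. Thus $J_\beta\geq0$ on $\C$. Letting $\beta\uparrow2$ with $\rho$ fixed gives $J_2(\rho)\geq0$.

If $J_2(\rho)=0$, then $\rho$ minimizes $J_2$ on $\C$. Theorem \ref{instability} with $\beta=2$ shows that $\rho=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Choose $g$ as in Lemma \ref{center}. By \eqref{cov} and Theorem \ref{main},
\begin{equation*}
J_1(\rho)=J_1(g_*\rho)\geq\frac12H(g_*\rho)=\frac12\int\rho\log\frac\rho{j_g}\,d\sigma ,
\end{equation*}
and $j_g$ is a Poisson kernel.
\end{proof}

\appendix

\section{Optimality of $\beta=2$}\label{appopt}

\begin{proof}[Proof of Proposition \ref{optimal}]
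Fix $e\in\Sp$. For $0<t<1$, let $\rho_t=\frac12(P_{te}+P_{-te})$. This density is even, hence centered. We have
\begin{equation*}
H(P_{te})-\log2\leq H(\rho_t)\leq H(P_{te}).
\end{equation*}
Since $P_{te}\sigma$ converges to a Dirac mass as $t\to1$, it follows that $H(\rho_t)\to\infty$. From $L\geq-\log2$ we get $I(\rho_t)\geq\frac12I(P_{te})-\frac12$. By conformal invariance, $\frac Q2I(P_{te})=H(P_{te})$. Hence $Q\,I(\rho_t)\geq H(\rho_t)-\frac Q2$, and
\begin{equation}\label{twobubble}
J_\beta(\rho_t)\leq\Big(1-\frac\beta2\Big)H(\rho_t)+\frac{\beta Q}4 .
\end{equation}
This tends to $-\infty$ if $\beta>2$.

For the second assertion, note that
\begin{equation*}
P_a(\xi)P_a(-\xi)=\Big(\frac{1-|a|^2}{|1-\langle a,\xi\rangle^2|}\Big)^Q\leq1 .
\end{equation*}
Since $\rho_t$ is even, $\int\rho_t\log P_a\,d\sigma\leq0$ for all $a$. So the infimum in Corollary \ref{stab} equals $H(\rho_t)$. The claim now follows from \eqref{twobubble} with $\beta=1$.
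\end{proof}

\section{Technicalities}\label{tech}

\begin{lemma}\label{numerics}
Let $d\geq32$ and $1\leq u\leq\frac{2d}5$, and let $\Gamma$, $\kappa$, $\gamma$ be as in Section \ref{sec:inst}.
\begin{enumerate}
\item[(a)] If $u\leq\frac{10}3$, then $\kappa<1-2\gamma$.
\item[(b)] If $u\geq\frac{10}3$, then $(1-\kappa)E(u)>\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Q=d+2$, we have
\begin{equation*}
\frac{(d+4)^2}{2Q}=\frac d2+3+\frac2{d+2}\leq\frac d2+3.06,\qquad cQ\geq0.153\,d+0.306 .
\end{equation*}
We also note that $E(\frac{10}3)>0.564$ and $\phi(\frac{10}3)>0.1037$.

(a) We have
\begin{equation*}
\Big(\frac d2+3.06\Big)\frac d{d-10/3}=\frac d2+\Big(3.06+\frac53\Big)\frac d{d-10/3}\leq\frac d2+5.28 .
\end{equation*}
Thus $\Gamma\leq0.347\,d+4.98\leq0.503\,d$, and $\kappa\leq4.86/d$. This is less than $1-2\gamma=0.078+2.64/d$ for all $d\geq29$.

(b) Since $u/d\leq\frac25$, we have $\Gamma\leq0.681\,d+4.8\leq\frac56d$. Therefore
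\begin{equation*}
(1-\kappa)E(u)=E(u)-\frac{\Gamma(u-1)^2}{d^2}\geq D(u):=E(u)-\frac{5(u-1)^2}{6d} .
\end{equation*}
Because $D'(u)=(u-1)(\frac1{2u}-\frac5{3d})$, the minimum of $D$ on $[\frac{10}3,\frac{2d}5]$ is attained at an endpoint. At the left endpoint,
\begin{equation*}
D\Big(\frac{10}3\Big)-\gamma>0.103-\frac{3.22}d>0 .
\end{equation*}
At the right endpoint,
\begin{equation*}
D\Big(\frac{2d}5\Big)\geq\frac d{15}+\frac18-\frac12\log\frac{2d}5 .
\end{equation*}
The last expression exceeds $0.9$ at $d=32$ and increases for $d\geq 32$, while $\gamma<\frac12$.
\end{proof}

\end{document}
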